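\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dP}{d_{\mathrm{P}}}
\newcommand{\dc}{d^c_{\mathrm{GHP}}}
\newcommand{\dl}{d_{\mathrm{GHP}}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\begin{document}

\title[The Gromov-Hausdorff-Prokhorov space is Polish]{A short proof that
the Gromov-Hausdorff-Prokhorov space of (locally) compact measure spaces
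is Polish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Abraham, Delmas and Hoscheit: rooted
complete locally compact length spaces, carrying a measure which is finite on
bounded sets, form a complete separable metric space for the
Gromov-Hausdorff-Prokhorov distance. The compact case is proved along the way.
A single elementary inequality on balls then gives both completeness and
separability in the non-compact case. The proof needs no pre-compactness
criterion, no coupling of measures and no vague convergence, and it applies to
all boundedly compact spaces.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the foundations of the
Gromov-Hausdorff-Prokhorov metric. Following Gromov \cite{Gromov}, one compares
two compact metric spaces by placing isometric copies of them in a third one.
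Evans, Pitman and Winter \cite{EPW} brought this idea to the study of random
trees. Versions for spaces with a probability measure were studied by Greven,
Pfaffelhuber and Winter \cite{GPW} and by Miermont \cite{Miermont}.

Abraham, Delmas and Hoscheit \cite{ADH} considered a metric $\dc$ on the set
$\K$ of rooted compact spaces with a finite measure. By integrating the distance
between balls over their radius, they obtained a metric $\dl$ on the set $\LL$
of rooted, weighted, complete and locally compact length spaces. Their main
result, \cite[Theorem 2.7]{ADH}, says that $(\LL,\dl)$ is a Polish metric space.
They derive completeness from a pre-compactness criterion, for which the limit
space and its measure are built from compatible nets in dyadic annuli.

Several other treatments have appeared since. Khezeli \cite{Kh20} removed the
length assumption. He starts from the compact case of \cite{ADH}, works with
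another metric, and remarks that the integral formula has similar properties.
His argument matches a subspace of one space with a suitable subspace of a
nearby one, which for measures rests on an extension of Strassen's coupling
theorem. In \cite{Kh23} he simplified the proofs further, avoided nets, and
allowed general additional structures. The matching property becomes an
assumption there, to be checked for each structure. Noda \cite{Noda} dispenses
with this assumption by introducing metrics in which the whole spaces are
embedded in a common boundedly compact space. This requires metrics for the Fell
and vague topologies on that space.

Here we work directly with $\dl$. The main observation is that there is no need
to match subspaces. It is enough to compare balls of the \emph{same} radius $r$,
at the cost of an error which involves only \emph{one} of the two spaces (Lemma
\ref{lem:cut}). When that space is the limit of a sequence, the error vanishes
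for all but countably many $r$, and no uniform control of the sequence is
needed. Limits of balls are therefore nested, and their union is the desired
limit (Proposition \ref{prop:patch}). The same inequality gives separability.
Since a ball in a length space need not be a length space, we argue in the set
$\M$ of all boundedly compact spaces, and check at the end that $\LL$ is closed
in $\M$. The pre-compactness criterion comes last, as a corollary. We assume no
result on Gromov-Hausdorff type metrics, only textbook facts about a fixed
metric space.

The statements are due to \cite{ADH} for $\K$ and $\LL$ and to \cite{Kh20} for
$\M$. Our contribution is the shorter route, and its individual tools have
precedents. Gluing a sequence of spaces into a single one is a standard device,
see \cite[Chapter 10]{Petersen} and \cite{GPW,GM,Gouezel,Kh23}, and Section
\ref{sec:K} follows that tradition. Lemma \ref{lem:balls} is in \cite{Kh20}.
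Lemma \ref{lem:cut} adapts a computation made for length spaces, and for another
purpose, in the proof of \cite[Proposition 2.8]{ADH}. Convergence of balls
outside a countable set of radii also appears in \cite{GM,Kh20,Noda}. Finally,
an increasing union of compact limits is the classical way to build a pointed
Gromov-Hausdorff limit. The closest earlier proofs are those of
\cite{Kh20,Kh23}.

Section \ref{sec:main} contains the definitions and the statements. Compact
spaces are treated in Section \ref{sec:K}, and the main theorem is proved in
Section \ref{sec:L}.

\section{Main results}
\label{sec:main}

\subsection{Rooted weighted metric spaces}

Let $(Z,d)$ be a Polish (that is, complete and separable) metric space. For
$A\subset Z$, write $A^\eps=\{z\in Z;\ d(z,A)<\eps\}$. The Hausdorff distance
$\dH(X,Y)$ between non-empty compact subsets of $Z$ is the infimum of the
$\eps>0$ such that $X\subset Y^\eps$ and $Y\subset X^\eps$. The Prokhorov
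distance $\dP(\mu,\nu)$ between finite Borel measures on $Z$ is the infimum of
the $\eps>0$ such that, for every closed set $A$:
\begin{equation}
\label{eq:P}
\mu(A)\le \nu(A^\eps)+\eps
\quad\text{and}\quad
\nu(A)\le \mu(A^\eps)+\eps .
\end{equation}
Besides the Arzel\`a-Ascoli theorem, we use the following classical facts.
\begin{itemize}
\item[(F1)] The non-empty compact subsets of $Z$ form a Polish metric space for
$\dH$, which is compact if $Z$ is compact. See \cite[Section 4.F]{Kechris}.
\item[(F2)] The finite Borel measures on $Z$ form a Polish metric space for
$\dP$, whose convergence is weak convergence. If $Z$ is compact, the measures of
mass at most $M<\infty$ form a compact set. See \cite[Appendices A2.4 and
A2.5]{DVJ}.
\item[(F3)] Recall that in a length space, the distance between two points is
the infimum of the lengths of the curves joining them. If such a space is
complete and locally compact, then its closed balls are compact, and any two
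points $y,y'$ have a midpoint, at distance $d(y,y')/2$ from both. See
\cite[Proposition 2.5.22 and Theorem 2.5.23]{BBI}.
\item[(F4)] A complete metric space is a length space if, for all points $x,x'$
and all $\eps>0$, some point is within $d(x,x')/2+\eps$ of both. See
\cite[Theorem 2.4.16]{BBI}.
\end{itemize}

\begin{defi}
A rooted weighted metric space $\cx=(X,d,\rho,\mu)$ consists of a metric space
$(X,d)$, a root $\rho\in X$ and a Borel measure $\mu$ which is finite on bounded
sets. A GHP-isometry between two such spaces is a bijective isometry which sends
root to root and measure to measure. Up to GHP-isometry, we denote by:
\begin{itemize}
\item $\K$ the set of those which are compact;
\item $\LL$ the set of those which are complete locally compact length spaces;
\item $\M$ the set of those which are boundedly compact, meaning that all closed
balls are compact.
\end{itemize}
\end{defi}

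A boundedly compact space is Polish and locally compact. So, by (F3), $\LL$ is
exactly the set of length spaces in $\M$.

\subsection{The metric for compact spaces}

For a Polish metric space $(Z,d)$, let $\ck(Z)$ be the set of triples
$(X,\rho,\mu)$, where $X\subset Z$ is compact, $\rho\in X$, and $\mu$ is a
finite Borel measure on $Z$ carried by $X$. We equip $\ck(Z)$ with the metric:
\[
\Delta\big((X,\rho,\mu),(Y,\sigma,\nu)\big)
= d(\rho,\sigma)+\dH(X,Y)+\dP(\mu,\nu).
\]
With the induced distance, each triple defines an element of $\K$. We call the
triple a \emph{copy} of that element in $Z$, and use the same letter for both.
For $\cx,\cy\in\K$, the distance of \cite{ADH} is:
\[
\dc(\cx,\cy)=\inf \Delta(\cx,\cy),
\]
where $Z$ ranges over Polish metric spaces and $\cx,\cy$ over their copies in
$Z$. It is finite, since both spaces have copies in $X\times Y$.

\begin{theo}
\label{theo:K}
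$ $
\begin{itemize}
\item[(i)] $\dc$ is a metric on $\K$.
\item[(ii)] This metric is complete and separable.
\end{itemize}
\end{theo}

\subsection{The metric for locally compact spaces}

Let $\cx=(X,d,\rho,\mu)\in\M$ and $r\ge0$. We write $X^{(r)}$ for the closed
ball with center $\rho$ and radius $r$, $\mu^{(r)}$ for the restriction of $\mu$
to this ball, and $\cx^{(r)}=(X^{(r)},d,\rho,\mu^{(r)})\in\K$. Notice that
$(\cx^{(s)})^{(r)}=\cx^{(r)}$ when $r\le s$. For $\cx,\cy\in\M$, we set, as in
\cite{ADH}:
\[
\dl(\cx,\cy)=\int_0^\infty \expp{-r}
\left(1\wedge \dc\big(\cx^{(r)},\cy^{(r)}\big)\right) dr .
\]
The integrand is c\`adl\`ag, by Lemma \ref{lem:balls} below. We can now state
the main theorem.

\begin{theo}
\label{theo:L}
$ $
\begin{itemize}
\item[(i)] $\dl$ is a metric on $\M$.
\item[(ii)] This metric is complete and separable.
\item[(iii)] $\LL$ is closed in $\M$.
\end{itemize}
In particular, $(\LL,\dl)$ is a Polish metric space.
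\end{theo}

The pre-compactness criteria \cite[Theorems 2.4 and 2.9]{ADH} are contained in
the next statement. It plays no role in the proof of Theorem \ref{theo:L}.

\begin{cor}
\label{cor:precompact}
Let $\cc\subset\M$. Assume that for all $r,\eps>0$, the mass $\mu(X^{(r)})$ and
the number of open balls of radius $\eps$ needed to cover the space $X^{(r)}$
are bounded over $\cx\in\cc$. Then $\{\cx^{(r)};\ \cx\in\cc\}$ is relatively
compact in $(\K,\dc)$ for each $r>0$, and $\cc$ is relatively compact in
$(\M,\dl)$. If $\cc\subset\LL$, it is relatively compact in $\LL$.
\end{cor}

\section{The metric for compact metric spaces}
\label{sec:K}

\subsection{First results}

We begin with two remarks on $\Delta$. First, $\Delta(\cx,\cy)$ is the same
whether it is computed in $Z$ or in $X\cup Y$. Indeed, replacing $A$ by
$A\cap(X\cup Y)$ in \eqref{eq:P} preserves the left-hand sides and does not
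increase the right-hand sides. Enlarging $Z$ therefore does not change $\Delta$.

Second, if $\cx\in\K$ and $f:X\to Z$ is a Borel map with compact range, put
$f(\cx)=(f(X),f(\rho),f_*\mu)\in\ck(Z)$, where $f_*\mu$ is the image measure.
For two such maps, we have:
\begin{equation}
\label{eq:maps}
\Delta\big(f(\cx),g(\cx)\big)\le 3\sup_{x\in X} d\big(f(x),g(x)\big).
\end{equation}
Indeed, each of the three terms of $\Delta$ is bounded by any $\eps$ larger than
the supremum. For $\dP$, this follows from $f^{-1}(A)\subset g^{-1}(A^\eps)$ and
the symmetric inclusion.

\begin{lem}
\label{lem:ambient}
The metric space $(\ck(Z),\Delta)$ is Polish. If $Z$ is compact, the elements of
$\ck(Z)$ with mass at most $M<\infty$ form a compact set.
\end{lem}

\begin{proof}
By (F1) and (F2), it suffices to show that $\ck(Z)$ is closed in the product of
the spaces of compact sets, points and measures. Let
$(X_n,\rho_n,\mu_n)\in\ck(Z)$ converge to $(X,\rho,\mu)$ in this product. The
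bounded continuous function $g=1\wedge d(\cdot,X)$ is at most $\dH(X_n,X)$ on
$X_n$, and the masses $\mu_n(Z)$ are bounded. Hence $g(\rho)=\lim g(\rho_n)=0$
and $\int g\,d\mu=\lim\int g\,d\mu_n=0$. So $X$ contains $\rho$ and carries
$\mu$.
\end{proof}

\begin{lem}
\label{lem:glue}
Let $(\cx_n,n\in\N)$ be elements of $\K$ with $\dc(\cx_n,\cx_{n+1})<\eps_n$ for
all $n$. Then they have copies in a single Polish metric space such that
$\Delta(\cx_n,\cx_{n+1})<\eps_n$ for all $n$.
\end{lem}

\begin{proof}
Suppose that two metric spaces $E$ and $F$ intersect in a non-empty compact set
$C$, on which their metrics agree. Both metrics then extend to a metric on
$E\cup F$, by the usual formula:
\[
d(x,y)=\min_{c\in C}\big(d^E(x,c)+d^F(c,y)\big),\qquad x\in E,\ y\in F.
\]
For each $n$, choose a Polish metric space $Z_n$ with copies of $\cx_n$ and
$\cx_{n+1}$ at distance less than $\eps_n$. By induction, glue $F=Z_{n+1}$ to
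$E=Z_0\cup\dots\cup Z_n$, identifying the copies of $\cx_{n+1}$ in $Z_n$ and in
$Z_{n+1}$ through a GHP-isometry. The completion of $\bigcup_n Z_n$ is the
required space.
\end{proof}

In the next lemma, cubes are equipped with the supremum distance.

\begin{lem}
\label{lem:cube}
Let $\cx\in\K$ have diameter at most $L$ and be covered by $N$ open balls of
radius $\eps$. Then $\dc(\cx,\cy)\le3\eps$ for some $\cy\in\ck([0,L]^N)$ with
the same mass as $\cx$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_N$ be the centers of the balls, and let $p(x)$ be the first
$x_i$ such that $d(x,x_i)<\eps$. By \eqref{eq:maps}, we have
$\Delta(\cx,p(\cx))\le 3\eps$ in $\ck(X)$. Fr\'echet's map
$x\mapsto(d(x,x_i))_{1\le i\le N}$ is isometric on $\{x_1,\dots,x_N\}$, so
$p(\cx)$ has a copy in $[0,L]^N$.
\end{proof}

\subsection{Proof of (i) of Theorem \ref{theo:K}}

Clearly $\dc$ is symmetric and vanishes on the diagonal. The triangle inequality
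follows from the one for $\Delta$, by Lemma \ref{lem:glue} applied to a sequence
$\cx_0,\cx_1,\cx_2,\cx_2,\dots$

Assume that $\dc(\cx,\cy)=0$. Apply Lemma \ref{lem:glue}, with $\eps_n=2^{-n}$,
to the alternating sequence $\cx,\cy,\cx,\cy,\dots$ By Lemma \ref{lem:ambient},
the resulting copies $\cx_n\in\ck(Z)$ converge to some $\cw\in\ck(Z)$, with
underlying set $W$. For each $\eps>0$, all but finitely many of the compact sets
$X_n$ lie in $W^\eps$. So the closure $C$ of their union is totally bounded,
hence compact.

Write $\cx_{2n}=\Phi_n(\cx)$, where $\Phi_n:X\to C$ is an isometric embedding.
By the Arzel\`a-Ascoli theorem, a sub-sequence of $(\Phi_n)$ converges uniformly
to an isometric embedding $\Phi$, and \eqref{eq:maps} gives $\Phi(\cx)=\cw$.
Thus $\cw$ is a copy of $\cx$. The odd terms show in the same way that $\cw$ is
a copy of $\cy$. Hence $\cx=\cy$ in $\K$. \qed

\subsection{Proof of (ii) of Theorem \ref{theo:K}}

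A Cauchy sequence has a sub-sequence such that $\dc(\cx_n,\cx_{n+1})<2^{-n}$.
The copies given by Lemma \ref{lem:glue} converge for $\Delta$, by Lemma
\ref{lem:ambient}. Since $\dc\le\Delta$, the sub-sequence converges in $\K$, and
so does the whole sequence.

Each space $\ck([0,L]^N)$ is separable, hence so is its image in $\K$. By Lemma
\ref{lem:cube}, the union of these images over the integers $L,N\ge 1$ is dense
in $\K$. \qed

\section{Extension to locally compact spaces}
\label{sec:L}

\subsection{First results}

If $\nu\le\nu'$ are finite measures on $Z$, then $\dP(\nu,\nu')=\nu'(Z)-\nu(Z)$;
for the lower bound, take $A=Z$ in \eqref{eq:P}. For $\cx\in\M$ and $s\le t$, we
thus have, in $\ck(X)$:
\begin{equation}
\label{eq:osc}
\Delta\big(\cx^{(s)},\cx^{(t)}\big)
=\dH\big(X^{(s)},X^{(t)}\big)+\mu\big(X^{(t)}\setminus X^{(s)}\big).
\end{equation}

\begin{lem}
\label{lem:balls}
For $\cx\in\M$, the map $r\mapsto\cx^{(r)}$ is c\`adl\`ag from $\R_+$ to
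$(\ck(X),\Delta)$, and hence also to $(\K,\dc)$.
\end{lem}

\begin{proof}
In a compact space, a decreasing family of non-empty compact sets converges for
$\dH$ to its intersection, and an increasing one to the closure of its union. So
$X^{(t)}$ tends to $X^{(r)}$ as $t\downarrow r$, and to the closure of the open
ball of radius $r$ as $t\uparrow r$. By monotonicity, $\mu^{(t)}$ tends for
$\dP$ to $\mu^{(r)}$ in the first case, and to the restriction of $\mu$ to the
open ball in the second.
\end{proof}

Let $D(\cx)$ consist of $0$ and of the radii at which this map is discontinuous
for $\Delta$. As for any c\`adl\`ag map into a metric space, this set is
countable. The next lemma is the key estimate.

\begin{lem}
\label{lem:cut}
Let $\cx,\cy\in\K$ satisfy $\dc(\cx,\cy)<\eps$. Then, for $r\ge2\eps$:
\[
\dc\big(\cx^{(r)},\cy^{(r)}\big)
\le 3\eps+\Delta\big(\cx^{(r-2\eps)},\cx^{(r+2\eps)}\big).
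\]
Consequently, if $\cx_n\to\cx$ in $\K$, then $\cx_n^{(r)}\to\cx^{(r)}$ in $\K$
for all $r\notin D(\cx)$.
\end{lem}

\begin{proof}
Take copies $(X,\rho,\mu)$ and $(Y,\sigma,\nu)$ with $\Delta(\cx,\cy)<\eps$, and
put $s=r-2\eps$ and $t=r+2\eps$. Since $d(\rho,\sigma)<\eps$, the triangle
inequality gives:
\begin{equation}
\label{eq:incl}
X\cap\big(Y^{(r)}\big)^\eps\subset X^{(t)}
\quad\text{and}\quad
Y\cap\big(X^{(s)}\big)^\eps\subset Y^{(r)} .
\end{equation}
Since $\dH(X,Y)<\eps$, it follows that $Y^{(r)}\subset(X^{(t)})^\eps$ and
$X^{(s)}\subset(Y^{(r)})^\eps$. As $X^{(s)}\subset X^{(r)}\subset X^{(t)}$, we
get:
\[
\dH\big(X^{(r)},Y^{(r)}\big)\le\eps+\dH\big(X^{(s)},X^{(t)}\big).
\]
Let $A$ be closed. Since $\dP(\mu,\nu)<\eps$, we may apply \eqref{eq:P} to
$A\cap Y^{(r)}$ and to $A\cap X^{(s)}$. With \eqref{eq:incl}, this gives:
\[
\nu^{(r)}(A)\le\mu^{(t)}(A^\eps)+\eps
\quad\text{and}\quad
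\mu^{(s)}(A)\le\nu^{(r)}(A^\eps)+\eps .
\]
As $\mu^{(s)}\le\mu^{(r)}\le\mu^{(t)}$, we get:
\[
\dP\big(\mu^{(r)},\nu^{(r)}\big)\le\eps+\mu\big(X^{(t)}\setminus X^{(s)}\big).
\]
Adding the bounds on $d(\rho,\sigma)$, $\dH$ and $\dP$ and using \eqref{eq:osc}
proves the inequality. For the consequence, take $\cy=\cx_n$, and let
$n\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{prop}
\label{prop:patch}
Let $(\cx_n,n\in\N)$ be elements of $\M$, and let $R_k\uparrow\infty$. Assume
that $(\cx_n^{(R_k)},n\in\N)$ converges in $\K$ for each $k$. Then there exists
$\cx\in\M$ such that $\dl(\cx_n,\cx)\to0$.
\end{prop}

\begin{proof}
Let $\cy_k=\lim_n\cx_n^{(R_k)}$, and let $D$ be the countable set
$\bigcup_k D(\cy_k)$. By Lemma \ref{lem:cut}, for $r\notin D$ the limit
$\cw_r=\lim_n\cx_n^{(r)}$ exists in $\K$, and it equals $\cy_k^{(r)}$ for every
$k$ such that $R_k\ge r$. Using the same large $k$ for two radii, we obtain:
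\begin{equation}
\label{eq:nested}
\cw_s^{(r)}=\cw_r\qquad\text{for all $r\le s$ outside $D$.}
\end{equation}

Take $s_j\uparrow\infty$ outside $D$. By \eqref{eq:nested}, we can choose
successively representatives $(W_j,d_j,\rho,\mu_j)$ of the $\cw_{s_j}$, in such
a way that the $j$-th one is the ball of radius $s_j$ in the next one. Let
$X=\bigcup_j W_j$, let $d$ be the metric extending all the $d_j$, and let $\mu$
be the non-decreasing limit of the measures $\mu_j(\cdot\cap W_j)$. Then
$\cx=(X,d,\rho,\mu)$ satisfies $\cx^{(s_j)}=\cw_{s_j}$ for all $j$, so
$\cx\in\M$. By \eqref{eq:nested} again, $\cx^{(r)}=\cw_r=\lim_n\cx_n^{(r)}$ for
all $r\notin D$. Dominated convergence gives $\dl(\cx_n,\cx)\to0$.
\end{proof}

\subsection{Proof of (i) of Theorem \ref{theo:L}}

Symmetry and the triangle inequality are inherited from $1\wedge\dc$. Assume
that $\dl(\cx,\cy)=0$. By Theorem \ref{theo:K}, $\cx^{(r)}$ and $\cy^{(r)}$ are
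GHP-isometric for almost every $r$. A GHP-isometry preserves the distance to the
root, so it restricts to a GHP-isometry between smaller balls. Hence, for each
$n\in\N$, there is an isometry $\Phi_n:X^{(n)}\to Y^{(n)}$ such that
$\Phi_n(\cx^{(k)})=\cy^{(k)}$ in $\ck(Y)$ for all $k\le n$.

By the Arzel\`a-Ascoli theorem and a diagonal extraction, a sub-sequence of
$(\Phi_n)$ converges, uniformly on each $X^{(k)}$, to an isometric embedding
$\Phi:X\to Y$. By \eqref{eq:maps}, we have $\Phi(\cx^{(k)})=\cy^{(k)}$ for all
$k$. Letting $k\to\infty$, we see that $\Phi$ is onto and sends root to root and
measure to measure. \qed

\subsection{Proof of (ii) of Theorem \ref{theo:L}}

For completeness, it suffices to show that a sequence with
$\sum_n\dl(\cx_n,\cx_{n+1})<\infty$ converges. Exchanging the sum and the
integral, we get for almost every $R$:
\[
\sum_n 1\wedge\dc\big(\cx_n^{(R)},\cx_{n+1}^{(R)}\big)<\infty .
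\]
For such $R$, the sequence $(\cx_n^{(R)},n\in\N)$ is Cauchy in $\K$, and it
converges by Theorem \ref{theo:K}. Proposition \ref{prop:patch} then provides a
limit for $(\cx_n,n\in\N)$.

By Lemma \ref{lem:cut} and dominated convergence, the inclusion of $(\K,\dc)$ in
$(\M,\dl)$ is continuous. Its range is dense, because
$\dl(\cx,\cx^{(R)})\le\expp{-R}$. Since $\K$ is separable, so is $\M$. \qed

\subsection{Proof of (iii) of Theorem \ref{theo:L}}

Let $\cx\in\M$ be in the closure of $\LL$. We check the condition of (F4). Fix
$x,x'\in X$ and $\eps\in(0,1)$, and put $\ell=d(x,x')$ and
$R=d(\rho,x)+\ell+3$. Choose $\cy\in\LL$, with root $\sigma$, such that
$\dl(\cx,\cy)<\eps\expp{-R}$. Then $\dc(\cx^{(r)},\cy^{(r)})<\eps$ for some
$r\ge R$, and we take copies of these two balls with
$\Delta(\cx^{(r)},\cy^{(r)})<\eps$.

The points $x,x'$ lie in $X^{(r)}$, so there are $y,y'\in Y^{(r)}$ with
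$d(x,y)<\eps$ and $d(x',y')<\eps$. By (F3), $y$ and $y'$ have a midpoint $m$ in
$Y$, which is within $\ell/2+\eps$ of both. Since $d(\sigma,y)<d(\rho,x)+2\eps$,
we have $m\in Y^{(r)}$. So there is $z\in X^{(r)}$ with $d(z,m)<\eps$, and this
point is within $\ell/2+3\eps$ of both $x$ and $x'$. Thus $\cx\in\LL$, and the
proof of Theorem \ref{theo:L} is complete. \qed

\subsection{Proof of Corollary \ref{cor:precompact}}

Fix $r>0$. By Lemmas \ref{lem:cube} and \ref{lem:ambient}, for every $\eps>0$
the set $\{\cx^{(r)};\ \cx\in\cc\}$ lies within $3\eps$ of a compact subset of
$\K$. It is therefore totally bounded, hence relatively compact since $\K$ is
complete. By a diagonal extraction, any sequence in $\cc$ has a sub-sequence
whose balls of integer radius all converge in $\K$. This sub-sequence converges
in $\M$ by Proposition \ref{prop:patch}. The last assertion holds because $\LL$
is closed. \qed

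\begin{thebibliography}{99}

\bibitem{ADH}
R.~Abraham, J.-F.~Delmas and P.~Hoscheit.
A note on the Gromov-Hausdorff-Prokhorov distance between (locally) compact
metric measure spaces.
\emph{Electron. J. Probab.} 18 (2013), 1--21.
Statements are numbered as in the preprint arXiv:1202.5464.

\bibitem{BBI}
D.~Burago, Y.~Burago and S.~Ivanov.
\emph{A course in metric geometry}.
American Mathematical Society, 2001.

\bibitem{DVJ}
D.~J.~Daley and D.~Vere-Jones.
\emph{An introduction to the theory of point processes}, Vol.~I, second edition.
Springer, 2003.

\bibitem{EPW}
S.~N.~Evans, J.~Pitman and A.~Winter.
Rayleigh processes, real trees, and root growth with re-grafting.
\emph{Probab. Theory Related Fields} 134 (2006), 81--126.

\bibitem{Gouezel}
S.~Gou\"ezel.
Formalizing the Gromov-Hausdorff space.
arXiv:2108.13660, 2021.

\bibitem{GPW}
A.~Greven, P.~Pfaffelhuber and A.~Winter.
Convergence in distribution of random metric measure spaces
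($\Lambda$-coalescent measure trees).
\emph{Probab. Theory Related Fields} 145 (2009), 285--322.

\bibitem{Gromov}
M.~Gromov.
\emph{Metric structures for Riemannian and non-Riemannian spaces}.
Birkh\"auser, 1999.

\bibitem{GM}
E.~Gwynne and J.~Miller.
Scaling limit of the uniform infinite half-plane quadrangulation in the
Gromov-Hausdorff-Prokhorov-uniform topology.
\emph{Electron. J. Probab.} 22 (2017). arXiv:1608.00954.

\bibitem{Kechris}
A.~S.~Kechris.
\emph{Classical descriptive set theory}.
Springer, 1995.

\bibitem{Kh20}
A.~Khezeli.
Metrization of the Gromov-Hausdorff (-Prokhorov) topology for boundedly-compact
metric spaces.
\emph{Stochastic Process. Appl.} 130 (2020). arXiv:1901.06544.

\bibitem{Kh23}
A.~Khezeli.
A unified framework for generalizing the Gromov-Hausdorff metric.
\emph{Probab. Surv.} 20 (2023). arXiv:1812.03760.

\bibitem{Miermont}
G.~Miermont.
Tessellations of random maps of arbitrary genus.
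\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 725--781.

\bibitem{Noda}
R.~Noda.
Metrization of Gromov-Hausdorff-type topologies on boundedly-compact metric
spaces.
arXiv:2404.19681, 2024.

\bibitem{Petersen}
P.~Petersen.
\emph{Riemannian geometry}, second edition.
Springer, 2006.

\end{thebibliography}

\end{document}
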